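# A direct proof of the alternating sign property of the derangement graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Wales proved that, for $n\ge2$, the eigenvalue of the derangement graph indexed by $\lambda\vdash n$ has sign $(-1)^{n-\lambda_1}$. We prove this in half a page from the Young symmetrizer and one elementary determinant. The proof expresses the absolute value of the eigenvalue as a sum of nonnegative integers. From this sum we also derive the other two theorems of Ku and Wales and their conjecture, which was first settled by Ku and Wong.

## 1. Introduction

The derangement graph is the Cayley graph of $S_n$ whose connection set is the set $\mathcal D_n$ of permutations without fixed points. Its adjacency operator is multiplication by the central element

$$A=\sum_{d\in\mathcal D_n}d\ \in\ \mathbb C[S_n].$$

By Schur's lemma, $A$ acts on the irreducible module indexed by $\lambda\vdash n$ as the scalar

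$$\eta_\lambda=\frac1{\chi_\lambda(1)}\sum_{d\in\mathcal D_n}\chi_\lambda(d).$$

These scalars are the eigenvalues of the graph. The main theorem of Ku and Wales is the following.

**Theorem 1** (alternating sign property, [KW, Theorem 1.2]). *For every $n\ge2$ and every $\lambda\vdash n$,*

$$(-1)^{n-\lambda_1}\eta_\lambda>0.$$

The hypothesis $n\ge 2$ is necessary, since $\eta_{(1)}=0$.

### Previous proofs

We know of three proofs.

- **Ku and Wales** [KW] start from a recurrence that Renteln [R1] derived using symmetric functions. Its two terms can have opposite signs, and they are compared through several inductions and estimates.

- **Ku and Wong** [KWo] give the shortest previous proof. They find a recurrence whose two terms have the same sign, after which the induction takes a few lines. The work lies in the recurrence. They derive it from Renteln's alternating sum for $\eta_\lambda$ and three results of Okounkov and Olshanski [OO] on shifted Schur functions: the formula for skew dimensions, the vanishing theorem, and the expansion of the complete shifted functions. A further recurrence appears in [KKW].

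- **Lindzey** [L] proves, as a case of a theorem on Jack characters, that $(-1)^{n-\lambda_1}\eta_\lambda$ counts certain colored derangements. He uses Cauchy and Pieri formulas, shifted Jack polynomials, identities of Alexandersson–Féray and Filmus–Lindzey, and inclusion–exclusion.

### What is new

The theorems below are known, and the contribution is their proofs. Our proof of Theorem 1 uses no induction, recurrence, estimate or symmetric function. Besides Schur's lemma, its only input is the textbook construction of the irreducible modules of $S_n$.

Steps 1 and 2 of the proof are familiar ideas. Versions of both appear in the proof of Stanley's character formula by Féray and Śniady [FS, §2]. The new observation is Step 3. If one sums over the column group first, each column contributes a determinant that either vanishes or has a sign depending only on the length of the column.

Section 2 is the complete proof of Theorem 1. Section 3 proves the remaining main results of [KW]. Section 4 applies the same argument to perfect matchings.

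## 2. Proof of Theorem 1

Let $S_n$ permute the $n$ cells of the Young diagram of $\lambda$. Put $m=\lambda_1$, and let $c_1\ge\dots\ge c_m\ge1$ be the column lengths. Let $R$ be the subgroup preserving every row and $C$ the subgroup preserving every column. The irreducible module indexed by $\lambda$ is the left ideal $\mathbb C[S_n]\,Y$ generated by the Young symmetrizer [FH, Theorem 4.3]

$$Y=\sum_{\rho\in R}\ \sum_{\kappa\in C}\operatorname{sgn}(\kappa)\,\rho\kappa .$$

**Step 1: take one coefficient.** Since $Y$ lies in this module, $AY=\eta_\lambda Y$. Compare the coefficients of the identity on both sides. Its coefficient in $Y$ is $1$, because $R\cap C=\{1\}$. As $\mathcal D_n$ is closed under inversion, we get

$$\eta_\lambda=\sum_{\rho\in R}\ \sum_{\substack{\kappa\in C\\ \rho\kappa\in\mathcal D_n}}\operatorname{sgn}(\kappa).\tag{1}$$

**Step 2: find the fixed points.** Suppose $\rho\kappa$ fixes a cell $x$. The cell $\kappa(x)=\rho^{-1}(x)$ lies in both the column and the row of $x$, so it equals $x$. Hence $\rho\kappa$ is a derangement if and only if $\rho$ and $\kappa$ have no common fixed cell.

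**Step 3: sum over each column.** Fix $\rho$. By Step 2, the inner sum in (1) is a product over the columns. The factor for a column of length $c$ is the signed count of those permutations of the column that fix no cell fixed by $\rho$. This is $\det M$, where $M$ is the $c\times c$ matrix indexed by the cells of the column, with $M_{xx}=0$ whenever $\rho(x)=x$ and all other entries equal to $1$. There are three cases.

- If $\rho$ moves no cell of the column, then $M$ is the all-ones matrix minus the identity. Its eigenvalues are $c-1,-1,\dots,-1$, so $\det M=(-1)^{c-1}(c-1)$.
- If $\rho$ moves exactly one cell, then $M$ has one all-ones row. Subtracting it from the other rows gives $\det M=(-1)^{c-1}$.
- If $\rho$ moves two or more cells, then $M$ has two equal rows, so $\det M=0$.

Let $R_0$ be the set of $\rho\in R$ that move at most one cell in each column. Since $\sum_j(c_j-1)=n-\lambda_1$, equation (1) becomes

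$$(-1)^{n-\lambda_1}\eta_\lambda=\sum_{\rho\in R_0}\ \prod_{\substack{j:\ \rho\text{ moves no cell}\\ \text{of column }j}}(c_j-1).\tag{2}$$

**Step 4: exhibit a positive term.** Every term in (2) is nonnegative. If $m\ge2$, a cyclic shift of the first row moves exactly one cell in each column and contributes $1$. If $m=1$, the identity contributes $n-1>0$. $\blacksquare$

*Example.* Take $\lambda=(2,2)$. The identity and the two row transpositions each contribute $1$, and the product of the two transpositions is not in $R_0$. Thus $\eta_{(2,2)}=3$.

## 3. The bounds of Ku and Wales

Fix $n\ge2$ and write

$$a(\lambda)=|\eta_\lambda|,\qquad H_m=a(m,1^{n-m}),\qquad b=\lfloor n/2\rfloor .$$

Let $D_k$ be the number of derangements of $k$ points, with $D_0=1$. We use the standard facts

$$D(z):=\sum_{k\ge0}D_k\frac{z^k}{k!}=\frac{e^{-z}}{1-z},\qquad D_{k+1}=k(D_k+D_{k-1}),\qquad D_k\ge \frac{k!}{3}\quad(k\ge2).$$

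Write $\mu\unlhd\lambda$ for the dominance order, defined by $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$. Equivalently, $\lambda$ is reached from $\mu$ through a chain of partitions in which each step moves one cell to a higher row [M, §I.1].

**Theorem 2.** *Let $\lambda\vdash n$ and $m=\lambda_1$.*

**(a)** *$H_m=D_m+(n-m)D_{m-1}$.*

**(b)** *If $\mu\unlhd\lambda$, $\mu\ne\lambda$ and $\mu_1=m$, then $a(\mu)\le a(\lambda)$. Equality holds if and only if $m=3$ and $\lambda_2\le2$.*

**(c)** *If $b\le m<n$ and $\lambda\neq(1^3)$, then $H_m\le a(\lambda)\le H_{m+1}$.*

**(d)** *If $m<b$, then $a(\lambda)\le H_{b+1}$, with strict inequality for $n\ge6$.*

Parts (a), (c) and (d) make up [KW, Theorem 1.3]. The exception in (c) is not stated there, but it is necessary: $a(1^3)=2>1=a(2,1)$.

Part (b) is due to Ku and Wong [KWo], with the equality case as recorded in [ZD, Theorem 3]. It implies the two remaining statements of [KW].

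- **[KW, Theorem 1.4].** Let $k\le4$ and $n\ge2k$. Dominance and lexicographic order agree on partitions of $k$. So $a(\lambda)$ is weakly increasing in lexicographic order among partitions with first part $n-k$. It is strictly increasing for $n\ge7$, because then $n-k>3$.
- **[KW, Conjecture 1.1].** Among partitions with first part $m$, the hook is least in dominance order and the lexicographically largest partition $\lambda^*$ is greatest. So $H_m\le a(\lambda)\le a(\lambda^*)$.

### A sum over $S_m$

The nontrivial cycles of any $\rho\in R_0$ occupy disjoint sets of columns. Recording only the columns therefore gives a permutation $\sigma\in S_m$, whose fixed points are the columns in which $\rho$ moves nothing. To recover $\rho$ from $\sigma$, choose for each nontrivial cycle $\gamma$ of $\sigma$ a row that meets all the columns in $\gamma$. There are $\min_{j\in\gamma}c_j$ such rows. Thus (2) reads

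$$a(\lambda)=\sum_{\sigma\in S_m}\ \prod_{\gamma\text{ a cycle of }\sigma}w(\gamma),\qquad
w(\gamma)=\begin{cases}c_j-1,&\gamma=(j),\\[2pt] \min_{j\in\gamma}c_j,&|\gamma|\ge2.\end{cases}\tag{3}$$

This recovers Lindzey's colored derangement formula for $S_n$ [L]. For fixed $m$, it is visibly nondecreasing in each $c_j$.

### Proof of (a)

The column lengths are $n-m+1,1,\dots,1$. In (3), derangements have weight $1$, permutations whose only fixed point is $1$ have weight $n-m$, and all others have weight $0$. $\blacksquare$

### Proof of (b)

Every partition in a chain from $\mu$ to $\lambda$ has first part $m$. So one step changes two column lengths $(c_i,c_j)$ from $(x+1,y)$ to $(x,y+1)$, where $x>y\ge1$. We show that such a step does not decrease (3).

If $i$ and $j$ lie in the same cycle of $\sigma$, then the term of $\sigma$ does not decrease, because $\min(c_i,c_j)$ rises from $y$ to $y+1$.

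Otherwise, add the terms of $\sigma$ and $(i\,j)\sigma(i\,j)$. Their sum has the form

$$K\,\bigl(f(c_i)g(c_j)+g(c_i)f(c_j)\bigr).$$

Here $K\ge0$ is independent of $c_i$ and $c_j$, and each of $f,g$ is either $t\mapsto t-1$ or $t\mapsto\min(t,u)$ for a constant $u\ge1$. With $\Delta f(t)=f(t+1)-f(t)$, the step changes this sum by $K$ times

$$\bigl[f(x)\Delta g(y)-f(y)\Delta g(x)\bigr]+\bigl[g(x)\Delta f(y)-g(y)\Delta f(x)\bigr].$$

Both brackets are nonnegative, since $f$ and $g$ are nonnegative, nondecreasing and concave for $t\ge1$. Summing over all such $\sigma$ counts each of their terms twice, so their total does not decrease. Hence $a(\mu)\le a(\lambda)$.

For the equality case, consider the last step of the chain. Let $\sigma$ consist of the cycle $(i\,j)$ and, if $m>2$, a single cycle on the remaining columns. Its term increases strictly unless $m=3$ and the remaining column has length $1$. So equality forces $m=3$ and $\lambda_2\le2$.

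Conversely, if $m=3$ and $\lambda_2\le2$, then both $\lambda$ and $\mu$ have $c_3=1$. For both, (3) equals $(c_1-1)+(c_2-1)+2=n-1$. $\blacksquare$

### Proof of (c)

The lower bound follows from (b). For the upper bound, put $E_m=a(m,m)$ and $E_0=1$. When all columns have length $2$, fixed points have weight $1$ in (3) and longer cycles have weight $2$. The exponential formula gives

$$\sum_{m\ge0}E_m\frac{z^m}{m!}=\exp\Bigl(z+2\sum_{\ell\ge2}\frac{z^\ell}{\ell}\Bigr)=\frac{e^{-z}}{(1-z)^2}=D'(z)+D(z).$$

Hence $E_m=D_{m+1}+D_m$. Raising $c_1$ from $2$ to $3$ changes only the weight of the cycle $(1)$, from $1$ to $2$. Therefore $a(m,m,1)=E_m+E_{m-1}$.

Put $k=n-m$. Then $1\le k\le m+1$ and $H_{m+1}=D_{m+1}+(k-1)D_m$.

- If $k=1$, then $a(\lambda)=D_m+D_{m-1}\le D_{m+1}=H_{m+1}$.
- If $2\le k\le m$, then (b) and monotonicity in the column lengths give $a(\lambda)\le a(m,k)\le E_m\le H_{m+1}$.
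- If $k=m+1$, then $m\ge2$ because $\lambda\ne(1^3)$. Thus $D_{m-1}\le(m-2)D_m$, and (b) gives
$$a(\lambda)\le a(m,m,1)=D_{m+1}+2D_m+D_{m-1}\le D_{m+1}+mD_m=H_{m+1}.\qquad\blacksquare$$

### Proof of (d)

The hypothesis forces $n\ge4$. For $n=4,5$ we have $\lambda=(1^n)$ and $a(\lambda)=n-1=H_3$.

For $n=6,7$ we have $m\le2$, so $a(\lambda)$ is either $n-1$ or $(c_1-1)(c_2-1)+c_2\le c_1c_2$. In both cases $a(\lambda)\le12<2n+1=H_4$.

Now let $n\ge8$, so $b\ge4$. In (3), raise each fixed-point weight from $c_j-1$ to $c_j$. Every cycle then has weight $c_j$, where $j$ is its largest element. Build $\sigma$ by inserting $m,m-1,\dots,1$ in turn. The element $j$ either opens a new cycle, of weight $c_j$, or is inserted after one of the $m-j$ elements already present. Hence

$$a(\lambda)\le P(\lambda):=\prod_{j=1}^m h_j,\qquad h_j=c_j+m-j.$$

The numbers $h_1>\dots>h_m$ are the hook lengths of the first row, and $P$ is the principal hook product of [L].

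The product $P$ is nondecreasing in dominance order. Moving a cell up from column $i$ to an existing column $j$ replaces $h_i,h_j$ by $h_i-1>h_j+1$, which increases their product. Moving it to a new column preserves $h_i$, increases the other factors, and adds a factor $1$.

Since $m\le b-1$, we have $\lambda\unlhd(b-1,b-1,s)$, where $s=n-2b+2\in\{2,3\}$. The first-row hook lengths of this partition are $2,3,\dots,b+1$ with $b+1-s$ omitted. Using $b\ge4$, we conclude that

$$a(\lambda)\le\frac{(b+1)!}{b+1-s}\le\frac{(b+1)!}{2}<\frac{(b+1)!+(b-1)\,b!}{3}\le D_{b+1}+(b-1)D_b\le H_{b+1}.\qquad\blacksquare$$

## 4. The same proof for perfect matchings

Join two perfect matchings of $K_{2n}$ when they share no edge, and let $B$ be the adjacency operator of this graph. Give the span of the matchings the inner product in which they are orthonormal. We use two standard facts [M, §§I.7, VII.2].

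1. This span is the orthogonal sum of the irreducible $S_{2n}$-modules $V_{2\mu}$ over $\mu\vdash n$, each occurring once. Here $2\mu=(2\mu_1,2\mu_2,\dots)$. Thus $B$ acts on $V_{2\mu}$ as a scalar $\xi_\mu$.
2. If an irreducible module $V_\alpha$ contains a nonzero vector fixed by the row group of a diagram $\beta$, then $\beta\unlhd\alpha$. If it contains a nonzero vector on which the column group of $\beta$ acts by the sign, then $\alpha\unlhd\beta$.

**Theorem 3** (Renteln [R2]; Koh, Ku and Wong [KKW]). *For $n\ge2$ and $\lambda\vdash n$, we have $(-1)^{n-\lambda_1}\xi_\lambda>0$.*

*Proof.* Split each cell $x$ of $\lambda$ into a left half $x^-$ and a right half $x^+$. These halves form the diagram $2\lambda$, and we take them as the vertices of $K_{2n}$. For a permutation $\pi$ of the cells of $\lambda$, let $N_\pi$ be the matching with edges $\{x^-,\pi(x)^+\}$.

Let $u$ be the sum of the *horizontal* matchings, meaning those in which every edge lies within a row. Let $v=\sum_{\kappa\in C}\operatorname{sgn}(\kappa)N_\kappa$. The row group of $2\lambda$ fixes $u$, and its column group acts on $v$ by the sign. So $V_{2\lambda}$ is the only summand in which both can have a nonzero component. Also $\langle u,v\rangle=1$, since $N_\kappa$ is horizontal only for $\kappa=1$. Therefore

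$$\xi_\lambda=\langle u,Bv\rangle=\sum_{N\text{ horizontal}}\ \sum_{\substack{\kappa\in C\\ N\cap N_\kappa=\emptyset}}\operatorname{sgn}(\kappa).$$

Say that $N$ *fixes* $x$ if $\{x^-,x^+\}\in N$. A horizontal $N$ is disjoint from $N_\kappa$ exactly when $N$ and $\kappa$ have no common fixed cell. By Step 3, each inner sum is $(-1)^{n-\lambda_1}$ times a nonnegative integer. This integer is positive for $N=N_\rho$, with $\rho$ as in Step 4. $\blacksquare$
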